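\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfT}{\mathsf T}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ci}{C^\infty(\overline\Omega)}
\newcommand{\Cci}{C^\infty_{\mathrm c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}

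\title[Schr\"odinger operators with scaled boundary potentials]
{A short proof of convergence for Schr\"odinger operators
with scaled boundary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the Dirichlet Laplacian on a bounded smooth domain, perturbed
  by a potential of height $\eps^{-2}$ in a boundary layer of width
  proportional to $\eps$. Lotoreichik and Post proved that for a resonant
  profile the strong resolvent limit as $\eps\to0$ is a Robin Laplacian
  whose coefficient is a multiple of the mean curvature. We derive this
  theorem from a single application of the product rule. The same formula
  shows that the limit is the Dirichlet Laplacian for every non-resonant
  profile, as they conjectured. Finally, norm resolvent convergence fails
  on every such domain if the profile has a bound state on the half-line.
\end{abstract}

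\maketitle

\section{Introduction}

\subsection{Background and motivation}
When a potential is squeezed towards a set of measure zero, the limit of
the corresponding Schr\"odinger operators is often decided by the presence
of a zero-energy resonance. Albeverio and H{\o}egh-Krohn~\cite{AH81}
established this for point interactions in three dimensions; see also the
monograph~\cite{AGHH}. \v{S}eba~\cite{S85} treated the half-line, and
Golovaty and Hryniv~\cite{GH13} treated the line for a large class of
potentials. For potentials concentrated near a closed curve in the plane,
Golovaty~\cite{G22} obtained eigenvalue asymptotics and found that the
curvature enters the limiting transmission conditions.

The work closest to this note is that of Lotoreichik and Post~\cite{LP26},
where the potential concentrates at the boundary of a domain in $\R^d$.
They identified the strong resolvent limit for all resonant potentials,
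and for non-resonant potentials with a small negative part. Their proofs
compare sesquilinear forms in tubular coordinates. An integration by parts
expresses the difference of the forms through two families of trace maps
on parallel hypersurfaces. These maps are estimated in Sobolev norms, and
a duality argument then leads back to the resolvents.

Our purpose is to show that these steps can be omitted. We apply the
differential operator directly to the product of a smooth function and
the scaled zero-energy solution. What remains is a bounded function
supported in a thin layer, so its norm is small.

The idea of multiplying by the scaled resonant solution is taken
from~\cite{LP26}. Estimating resolvents by means of approximate solutions
is the classical criterion of strong graph
convergence~\cite[Theorem~VIII.26]{RS}. Approximate solutions, built by
matching inner and outer approximations, are also the tool
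in~\cite{GH13,G22}. What we add is the observation that one product is
already a good enough approximate solution, without matching or
correctors, and the choice of this product in the non-resonant case.

\subsection{Resonant potentials in one dimension}
Throughout, $V\in\Cci([0,\infty))$ is real-valued and vanishes on
$[a,\infty)$, where $a>0$. Up to a constant factor, the problem
\begin{equation}\label{eq:ode}
  \psi_0''=V\psi_0\quad\text{on }[0,\infty),\qquad \psi_0(0)=0,
\end{equation}
has exactly one non-trivial solution. On $[a,\infty)$ this solution is
affine and does not vanish identically.

\begin{definition}[cf.\ \cite{S85,LP26}]
  We call $V$ \emph{resonant} if $\psi_0$ is bounded, and
  \emph{non-resonant} otherwise. We normalise $\psi_0$ on $[a,\infty)$ by
  $\psi_0=1$ in the first case and by $\psi_0'=1$ in the second.
\end{definition}

\subsection{Main results}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with
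$C^\infty$-boundary $\Sigma$ and outer unit normal $\nu$. Let
$H=(d-1)^{-1}\operatorname{tr}(\mathrm d\nu)$ be the mean curvature of
$\Sigma$, so that $H=1$ for the unit ball. For $\eps>0$ put
\[
  V_\eps(x):=\eps^{-2}\,V\bigl(\dist(x,\Sigma)/\eps\bigr).
\]
We consider the following self-adjoint operators in $L_2(\Omega)$:
\begin{align*}
  \sfA_\eps u&:=-\Delta u+V_\eps u,
  &\dom\sfA_\eps&:=H^2(\Omega)\cap\mathring H^1(\Omega),\\
  \sfA u&:=-\Delta u,
  &\dom\sfA&:=\bigl\{u\in H^2(\Omega):
     \partial_\nu u+\tfrac{d-1}{2}Hu=0\text{ on }\Sigma\bigr\},\\
  \sfA_0u&:=-\Delta u,
  &\dom\sfA_0&:=H^2(\Omega)\cap\mathring H^1(\Omega).
\end{align*}
The first statement is the main theorem of~\cite{LP26}.

\begin{maintheorem}[the resonant case]\label{thm:A}
  If $V$ is resonant, then $\sfA_\eps\to\sfA$ in strong resolvent sense
  as $\eps\to0$.
\end{maintheorem}

The second statement is conjectured in~\cite{LP26}.

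\begin{maintheorem}[the non-resonant case]\label{thm:B}
  If $V$ is non-resonant, then $\sfA_\eps\to\sfA_0$ in strong resolvent
  sense as $\eps\to0$.
\end{maintheorem}

In both cases the proof also shows that the difference of the resolvents,
applied to a fixed $f\in\Cci(\Omega)$, has norm $O(\eps^{1/2})$.
Section~\ref{sec:norm}, which is not needed for these proofs, extends the
counterexample to norm resolvent convergence in~\cite{LP26} from the disk
to all $\Omega$.

\begin{remark}[the smallness assumption]
  In~\cite{LP26} the conclusion of Theorem~\ref{thm:B} is proved when
  $V(t)\ge-c\,t^{-2}$ with $c$ less than the Hardy constant of $\Omega$,
  which is at most $1/4$. As noted there, such a potential is non-resonant.
  Indeed, for a resonant solution Hardy's inequality would give
  $0=\int_0^\infty(\psi_0'^2+V\psi_0^2)\dd t
  \ge(\frac14-c)\int_0^\infty t^{-2}\psi_0^2\dd t>0$.
  Hence Theorem~\ref{thm:B} contains that result. The assumption serves
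  in~\cite{LP26} to bound the resolvents uniformly from $L_2(\Omega)$ to
  $H^1(\Omega)$. We need only the bound
  $\norm{(\sfA_\eps-\ii)^{-1}}\le1$ in $L_2(\Omega)$, which holds for every
  self-adjoint operator.
\end{remark}

\section{Preliminaries}

We write $\norm{\cdot}$ for the norm of $L_2(\Omega)$ and set
$\Omega_r:=\{x\in\Omega:\dist(x,\Sigma)<r\}$. This layer has volume $O(r)$
as $r\to0$. Consequently, \emph{functions that are bounded uniformly in
$\eps$ and vanish outside $\Omega_{a\eps}$ have norm $O(\eps^{1/2})$.}

\subsection{The distance function}
Near $\Sigma$, each $x\in\overline\Omega$ has a unique representation
$x=s-t\nu(s)$ with $s\in\Sigma$ and $t=\dist(x,\Sigma)$, and both $s$ and
$t$ depend smoothly on $x$; see~\cite[Section~14.6]{GT}. We can therefore
fix $\delta>0$ and a real function $\tau\in\Ci$ such that
\[
  \tau=\dist(\cdot,\Sigma)\quad\text{in }\Omega_\delta,\qquad
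  \tau\ge\delta\quad\text{in }\Omega\setminus\Omega_\delta.
\]
From now on $\eps<\delta/a$, so that $V_\eps=\eps^{-2}V(\tau/\eps)$ in all
of $\Omega$. We use two standard facts about $\tau$.

First, $|\nabla\tau|=1$ in $\Omega_\delta$, and
\begin{equation}\label{eq:tau}
  \nabla\tau=-\nu,\qquad \Delta\tau=-(d-1)H\qquad\text{on }\Sigma.
\end{equation}
The last equality holds because the Hessian of $\tau$ acts as
$-\mathrm d\nu$ on tangent vectors and annihilates $\nu$.

Second, for $g\in\Ci$,
\begin{equation}\label{eq:divide}
  g=0\text{ on }\Sigma\quad\Longrightarrow\quad g/\tau\in\Ci.
\end{equation}
Indeed, near $\Sigma$ the quotient equals
$-\int_0^1\nu(s)\cdot\nabla g(s-rt\nu(s))\dd r$.

\subsection{A criterion for convergence}
Let $\sfT$ be $\sfA$ or $\sfA_0$. Elliptic regularity up to the boundary
(see, e.g., \cite[Theorem~4.18]{McL}) gives
\begin{equation}\label{eq:reg}
  (\sfT-\ii)^{-1}f\in\Ci\qquad\text{for all }f\in\Cci(\Omega).
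\end{equation}
We state the graph convergence criterion in the form we need.

\begin{lemma}\label{lem:graph}
  Suppose that for each $u\in\dom\sfT\cap\Ci$ there are
  $u_\eps\in\dom\sfA_\eps$ with $u_\eps\to u$ and
  $\sfA_\eps u_\eps\to\sfT u$ in $L_2(\Omega)$. Then $\sfA_\eps\to\sfT$ in
  strong resolvent sense.
\end{lemma}

\begin{proof}
  Let $f\in\Cci(\Omega)$ and $u:=(\sfT-\ii)^{-1}f$, which is smooth
  by~\eqref{eq:reg}. Then
  \[
    (\sfA_\eps-\ii)^{-1}f-u
    =(u_\eps-u)
    -(\sfA_\eps-\ii)^{-1}\bigl[(\sfA_\eps-\ii)u_\eps-(\sfT-\ii)u\bigr]
  \]
  has norm at most
  $2\norm{u_\eps-u}+\norm{\sfA_\eps u_\eps-\sfT u}\to0$. The convergence
  extends to all $f\in L_2(\Omega)$ by density, since the resolvents have
  norm at most $1$.
\end{proof}

\section{Convergence for resonant potentials}

\subsection{A product formula}
For $w\in\Ci$ define
\[
  \sfB w:=2\nabla\tau\cdot\nabla w+w\,\Delta\tau\in\Ci.
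\]
Near $\Sigma$ this is, up to a Jacobian factor, the expression
$\Upsilon_tw$ of~\cite{LP26}. The next lemma holds whether or not $V$ is
resonant.

\begin{lemma}\label{lem:product}
  For every $w\in\Ci$ we have $\psi_0(\tau/\eps)w\in\dom\sfA_\eps$ and
  \begin{equation}\label{eq:product}
    \sfA_\eps\bigl(\psi_0(\tau/\eps)\,w\bigr)
    =-\psi_0(\tau/\eps)\,\Delta w-\eps^{-1}\psi_0'(\tau/\eps)\,\sfB w.
  \end{equation}
\end{lemma}

\begin{proof}
  The product belongs to $\Ci$ and vanishes on $\Sigma$, so it lies in
  $\dom\sfA_\eps$. With $\psi_0$ and its derivatives evaluated at
  $\tau/\eps$, the product and chain rules give
  \[
    \Delta(\psi_0w)
    =\psi_0\,\Delta w+\eps^{-1}\psi_0'\,\sfB w
     +\eps^{-2}\psi_0''\,|\nabla\tau|^2\,w.
  \]
  By~\eqref{eq:ode} the last term is $V_\eps\psi_0w$, because
  $|\nabla\tau|=1$ wherever $V_\eps\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
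Let $u\in\dom\sfA\cap\Ci$. By~\eqref{eq:tau},
\[
  \sfB u=-2\bigl(\partial_\nu u+\tfrac{d-1}{2}Hu\bigr)=0
  \qquad\text{on }\Sigma,
\]
so $\sfB u/\tau$ is bounded by~\eqref{eq:divide}. Put
$u_\eps:=\psi_0(\tau/\eps)u$. Lemma~\ref{lem:product} yields
$u_\eps\in\dom\sfA_\eps$ and
\begin{align*}
  u_\eps-u&=\bigl(\psi_0(\tau/\eps)-1\bigr)u,\\
  \sfA_\eps u_\eps-\sfA u
  &=-\bigl(\psi_0(\tau/\eps)-1\bigr)\Delta u
    -\frac\tau\eps\,\psi_0'(\tau/\eps)\,\frac{\sfB u}{\tau}.
\end{align*}
The functions $\psi_0(t)-1$ and $t\psi_0'(t)$ are bounded and vanish for
$t\ge a$. Hence both right-hand sides are bounded uniformly in $\eps$ and
vanish outside $\Omega_{a\eps}$. Their norms are $O(\eps^{1/2})$, and
Lemma~\ref{lem:graph} applies.\qed

\section{Convergence for non-resonant potentials}

For non-resonant $V$, the function $\eps\psi_0(\tau/\eps)$ approximates
$\tau$. A smooth function with Dirichlet boundary values contains $\tau$
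as a factor, and we replace this factor by its approximation.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Let $u\in\dom\sfA_0\cap\Ci$. By~\eqref{eq:divide} we have $u=\tau w$ with
  $w\in\Ci$, and thus $\sfA_0u=-\tau\Delta w-\sfB w$. Put
  $u_\eps:=\eps\psi_0(\tau/\eps)w$ and $\theta(t):=\psi_0(t)-t$.
  Lemma~\ref{lem:product} yields $u_\eps\in\dom\sfA_\eps$ and
  \begin{align*}
    u_\eps-u&=\eps\,\theta(\tau/\eps)\,w,\\
    \sfA_\eps u_\eps-\sfA_0u
    &=-\eps\,\theta(\tau/\eps)\,\Delta w-\theta'(\tau/\eps)\,\sfB w.
  \end{align*}
  Since $\theta$ is constant on $[a,\infty)$, it is bounded, and the two
  terms containing $\eps\theta$ have norm $O(\eps)$. The remaining term is
  bounded uniformly in $\eps$ and vanishes outside $\Omega_{a\eps}$, so its
  norm is $O(\eps^{1/2})$. Lemma~\ref{lem:graph} applies again.
\end{proof}

\begin{remark}[non-smooth potentials]
  No derivative of $V$ has been used. If $V$ is merely real, bounded,
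  measurable and compactly supported, then $\psi_0'$ is Lipschitz,
  $\psi_0(\tau/\eps)\in W^{2,\infty}(\Omega)$, and~\eqref{eq:product} holds
  almost everywhere. Theorems~\ref{thm:A} and~\ref{thm:B} therefore hold
  for such potentials, square wells for instance, with the same proofs.
\end{remark}

\section{Absence of norm resolvent convergence}\label{sec:norm}

For the disk and resonant $V$, the following statement is proved
in~\cite[Section~5]{LP26} by separation of variables. The underlying
mechanism is that more and more eigenvalues escape to $-\infty$; it is
also pointed out in~\cite{G22}. We keep the intermediate value argument
of~\cite{LP26}, and use trial functions with disjoint supports in place of
angular modes.

\begin{proposition}
  Assume that the operator $-\mathrm d^2/\mathrm dt^2+V$ in
  $L_2(0,\infty)$ with the Dirichlet condition at $0$ has a negative
  eigenvalue. Then $\sfA_\eps$ converges in norm resolvent sense neither
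  to $\sfA$ nor to $\sfA_0$.
\end{proposition}

\begin{proof}
  Choose a real $g\in\Cci((0,\infty))$ with
  $q:=\int_0^\infty(g'^2+Vg^2)\dd t<0$. Let $\chi\in\Ci$ be real with
  $m:=\int_\Sigma\chi^2\dd\sigma>0$, and put $v_\eps:=g(\tau/\eps)\chi$.
  For continuous compactly supported $F$, the coarea formula gives
  $\eps^{-1}\int_\Omega F(\tau/\eps)\chi^2\dd x\to m\int_0^\infty F\dd t$.
  Hence $\norm{v_\eps}^2=O(\eps)$ and
  \[
    \langle\sfA_\eps v_\eps,v_\eps\rangle
    =\eps^{-2}\int_\Omega(g'^2+Vg^2)(\tau/\eps)\,\chi^2\dd x+O(1)
    =\eps^{-1}\bigl(mq+o(1)\bigr),
  \]
  so the Rayleigh quotient of $v_\eps$ tends to $-\infty$. Since $d\ge2$,
  there are arbitrarily many such $\chi$ with pairwise disjoint supports.
  By the min-max principle, the $k$-th eigenvalue $\lambda_k(\eps)$ of
  $\sfA_\eps$ tends to $-\infty$ for each fixed $k$. It is also continuous
  in $\eps>0$, because
  $|\lambda_k(\eps)-\lambda_k(\eps')|\le\norm{V_\eps-V_{\eps'}}_\infty$.

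  Let $\sfT$ be $\sfA$ or $\sfA_0$, and fix $\beta<\inf\sigma(\sfT)$. Given
  $\eps_0>0$, choose $k$ with $\lambda_k(\eps_0)>\beta$. Then
  $\lambda_k(\eps)=\beta$ for some $\eps\in(0,\eps_0)$. Testing with a
  corresponding eigenfunction and using the spectral theorem for $\sfT$,
  we obtain
  \[
    \bigl\lVert(\sfA_\eps-\ii)^{-1}-(\sfT-\ii)^{-1}\bigr\rVert
    \ge\dist\bigl((\beta-\ii)^{-1},\sigma((\sfT-\ii)^{-1})\bigr)>0.
  \]
  This lower bound does not depend on $\eps_0$, which proves the claim.
\end{proof}

\end{document}
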